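\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{Two-Step Nested Hilbert Schemes and the Quadric Cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a smooth complex projective surface. We give a short proof of the main theorem of Ryan and Taylor on $S^{[n,n+1,n+2]}$, which says that this scheme is an irreducible klt local complete intersection and determines its Picard group when $h^1(S,\OO_S)=0$. By lifting a Hilbert--Burch matrix, we show that up to smooth factors $S^{[n,n+1,n+2]}$ is locally the scheme of commuting pairs of upper triangular $2\times2$ matrices, a quadric cone. In particular, its singularities are terminal. The proof needs no dimension estimates and no explicit resolution of the nested Hilbert scheme.
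\end{abstract}
\maketitle

\section{Introduction}

Fix a smooth connected projective surface $S$ over $\CC$ and an integer $n\geq1$. The points of the \emph{nested Hilbert scheme} $S^{[n,\dots,n+k]}$ are the chains of ideal sheaves $I_0\supset I_1\supset\dots\supset I_k$ in which $I_j$ has colength $n+j$ in $\OO_S$. This scheme is smooth for $k\leq1$. The purpose of this paper is to give a simple proof of the following description of the case $k=2$, which is the main theorem of Ryan and Taylor \cite[Theorem 1.1]{RT}.

\begin{thm}\label{thm:main}
With $S$ and $n$ as above, the following hold.
\begin{enumerate}
\item (Corollary \ref{cor:irreducible}) $S^{[n,n+1,n+2]}$ is irreducible, and its dimension is $2n+4$.
\item (Theorem \ref{thm:singularities}) It is a normal local complete intersection, and its singularities are terminal, hence klt.
\item (Theorem \ref{thm:picard}) When $h^1(S,\OO_S)=0$, its Picard group is $\Pic(S)^3\oplus\ZZ^3$ for $n\geq2$ and $\Pic(S)^3\oplus\ZZ^2$ for $n=1$.
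\end{enumerate}
\end{thm}

The statement differs from that in \cite{RT} in two ways. We obtain terminal in place of klt, and we separate the case $n=1$, in which the formula $\Pic(S)^3\oplus\ZZ^3$ has one summand $\ZZ$ too many.

The idea is that the singularity at a chain depends only on the filtered module $I_0/I_k$, whose length is $k$ however large $n$ may be. To make this precise, we pass to the affine plane. Let
\[
F_k\longrightarrow(\Aff^2)^{[n,\dots,n+k]}
\]
be the bundle of bases $e_1,\dots,e_k$ of $I_0/I_k$ such that $e_1,\dots,e_j$ span $I_{k-j}/I_k$ for every $j$. Let $C_k$ be the scheme of pairs $(\alpha,\beta)$ of upper triangular $k\times k$ matrices with $\alpha\beta=\beta\alpha$. The matrices of multiplication by the coordinates $x$ and $y$ on $I_0/I_k$ define a morphism $\mu:F_k\to C_k$.

\begin{thm}\label{thm:smooth}
For all $n,k\geq1$, the morphism $\mu:F_k\to C_k$ is smooth.
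\end{thm}

The scheme $C_2$ is the product of a plane and a quadric cone, and this gives part (2) of Theorem \ref{thm:main}. Part (1) follows because a connected normal scheme is irreducible, and part (3) follows from (2) and the exponential sequence. The only substantial results on Hilbert schemes that we assume are Fogarty's theorems on $S^{[n]}$ \cite{F1,F2}. The smoothness of $S^{[n,n+1]}$, due to Cheah and Tikhomirov \cite{Cheah,Tik}, is recovered as the case $k=1$.

Several proofs of parts of Theorem \ref{thm:main} are known. Addington \cite{Add} proved irreducibility by a dimension count, based on the smoothness of $S^{[n,n+1]}$ and the Ellingsrud--Str{\o}mme stratification by number of generators \cite{ES}. Negu\c{t} \cite{Neg} studied the corresponding flags of stable sheaves, and obtained rational singularities from a smooth moduli space of quadruples. Ryan and Taylor refine the estimates of \cite{ES}, construct a small resolution by two blowups, and combine it with \cite{RY} to find the Picard group. Ramkumar and Sammartano \cite{RS} reprove irreducibility by explicit deformations that detach points, and further irreducibility results appear in \cite{GRS}. Here Theorem \ref{thm:smooth} takes the place of the dimension counts, the explicit deformations and the auxiliary smooth spaces.

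We do not know an earlier statement of Theorem \ref{thm:smooth}, but its ingredients have clear sources. Deforming an ideal by lifting its Hilbert--Burch matrix is the method of Schaps \cite{Sch}. The closest precedent is Tikhomirov's lemma that $\Ext^1(I,I)\to\Ext^1(I,I\otimes\CC(p))$ is surjective (see \cite{Tik} and \cite[Section 4]{RT}), which is a first-order form of our lifting argument for quotients killed by a maximal ideal. Commuting triangular matrices also occur in \cite{Neg} and in the work of Bulois and Evain \cite{BE}. The description in \cite{BE} uses the action on $\OO/I_k$, so its matrices have size $n+k$, while ours have size $k$.

Section \ref{sec:background} collects the standard facts that we use. Section \ref{sec:model} proves Theorem \ref{thm:smooth}. Singularities and irreducibility are treated in Section \ref{sec:sing}, and the Picard group in Section \ref{sec:picard}.

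\section{Background}\label{sec:background}

Nothing in this section is new; short proofs are included for completeness. All schemes are of finite type over $\CC$. An \emph{Artin ring} means a finite-dimensional local $\CC$-algebra.

\subsection{Nested Hilbert Schemes}
Write $X_k=S^{[n,\dots,n+k]}$. This is the projective scheme representing chains of ideals whose quotients are flat over the base. By Fogarty, $X_0=S^{[n]}$ is smooth and connected of dimension $2n$ \cite{F1}, and
\begin{equation}\label{eq:fogarty}
\Pic(S^{[n]})\cong\Pic(S)\oplus\ZZ\qquad\text{if $n\geq2$ and $h^1(S,\OO_S)=0$}
\end{equation}
by \cite[Section 6]{F2}. Let $Z_k\subset X_k\times S$ be the universal subscheme defined by $I_k$.

In a family of chains over a base $T$, the quotient $I_{k-1}/I_k$ is a flat family of sheaves of length one, that is, a line bundle on the graph of a morphism $T\to S$. Conversely, the kernel of a surjection from $I_{k-1}$ onto such a sheaf extends the chain $I_0\supset\dots\supset I_{k-1}$ by one step. This gives the usual description (cf.\ \cite{ES})
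\[
\pi_k:X_k=\PP(\II_{Z_{k-1}})\longrightarrow X_{k-1}\times S .
\]
Let $L_k$ denote the tautological line bundle of this projectivization.

\begin{lemma}\label{lem:fibers}
The map $\pi_k$ is an isomorphism over the complement of $Z_{k-1}$. Its fibers over $Z_{k-1}$ are projective spaces of positive dimension, on which $L_k$ restricts to $\OO(1)$. All the schemes $X_k$ and $Z_k$ are connected.
\end{lemma}

\begin{proof}
The sheaf $\II_{Z_{k-1}}$ is trivial away from $Z_{k-1}$. The fiber over $(I_\bullet,p)\in Z_{k-1}$ is $\PP(I_{k-1}\otimes\CC(p))$, which has positive dimension because an ideal of height two is not principal. Thus $\pi_k$ is proper and surjective with connected fibers, and $X_k$ is connected by induction on $k$.

The map $Z_k\to X_k$ is finite and flat, hence open and closed. So every connected component of $Z_k$ meets every fiber. The fiber over a chain supported at one point of $S$ is a single point, so there is only one component.
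\end{proof}

Local questions reduce to the plane, as in \cite[Section 2]{RS}.

\begin{lemma}\label{lem:plane}
Each closed point of $X_k$ has an open neighborhood with an \'etale morphism to $(\Aff^2)^{[n,\dots,n+k]}$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the support of $\OO_S/I_k$, and let $V\subset S$ be an affine open set containing it. By the Chinese remainder theorem, there is a map $f:V\to\Aff^2$ which is injective on $\Sigma$ and \'etale along $\Sigma$. The chains of subschemes of $V$ whose largest member is embedded by $f$ form an open neighborhood of our point, and taking images maps it to $(\Aff^2)^{[n,\dots,n+k]}$. Since $f$ identifies the formal neighborhoods of $\Sigma$ and $f(\Sigma)$, it identifies the infinitesimal deformations of our chain with those of its image. Hence this map is \'etale at our point.
\end{proof}

\subsection{Hilbert--Burch Matrices}
For an Artin ring $A$, put $R_A=A[x,y]$. Let $H(A)$ be the set of $A$-points of $(\Aff^2)^{[n]}$, that is, of ideals $I\subset R_A$ with $R_A/I$ free of rank $n$ over $A$. If $M$ is an $(r+1)\times r$ matrix over $R_A$, let $\delta(M)$ be the row of its signed maximal minors, so that $\delta(M)M=0$. We say that $M$ \emph{presents} $I$ if
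\[
0\longrightarrow R_A^{r}\xrightarrow{\ M\ }R_A^{r+1}\xrightarrow{\ \delta(M)\ }R_A
\]
is a resolution of $R_A/I$. In that case $\delta(M)$ identifies $\coker M$ with $I$.

\begin{prop}[Hilbert--Burch, Schaps; see \cite{Sch} and {\cite[Section 8]{HarDef}}]\label{prop:HB}
Let $A'\to A$ be a surjection of Artin rings, and let $I\in H(A)$.
\begin{enumerate}
\item Some matrix $M$ presents $I$.
\item Every lift of such an $M$ to $R_{A'}$ presents an ideal $I'\in H(A')$ which lifts $I$.
\end{enumerate}
\end{prop}

\begin{proof}
If a finite complex of flat modules over an Artin ring becomes a resolution modulo the maximal ideal, then it is a resolution of a flat module. Indeed, by induction on length, its tensor product with any finitely generated module has no higher homology. This proves (2).

For $A=\CC$, part (1) is the Hilbert--Burch theorem for finite subschemes of $\PP^2$ \cite[Chapter 3]{Eis}, restricted to $\Aff^2$. In general, let $\bar I\subset R_\CC$ be the reduction of $I$. By flatness, a Hilbert--Burch resolution of $R_\CC/\bar I$ lifts to a resolution of $R_A/I$, with maps $M$ and $d:R_A^{r+1}\to R_A$. The complex
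\[
0\longrightarrow R_A\xrightarrow{\ \delta(M)^T\ }R_A^{r+1}\xrightarrow{\ M^T\ }R_A^r
\]
is exact modulo the maximal ideal, because $\Ext^i(R_\CC/\bar I,R_\CC)=0$ for $i<2$. It is therefore exact. Since $dM=0$, we get $d=c\,\delta(M)$ for some $c\in R_A$. This $c$ reduces to $1$, so it is a unit, and $M$ presents $I$.
\end{proof}

\subsection{Singularities}\label{subsec:sing}
Let $V$ be a normal local complete intersection (lci), so that $K_V$ is Cartier, and let $\rho:\widetilde V\to V$ be any resolution. Then $V$ is \emph{terminal} if and only if every exceptional divisor has positive coefficient in $K_{\widetilde V}-\rho^*K_V$ \cite[Chapter 2]{KM}. Terminal singularities are klt, and klt singularities are \emph{rational}, meaning that $R\rho_*\OO_{\widetilde V}=\OO_V$ \cite[Theorem 5.22]{KM}.

Let $g:U\to V$ be a smooth morphism of schemes. Each of the properties smooth, normal and lci holds at $u\in U$ if and only if it holds at $g(u)$. For normal lci schemes the same is true of being terminal, because a resolution of $V$ pulls back to a resolution of $U$, compatibly with exceptional divisors and relative canonical divisors.

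\section{The Map to Commuting Matrices}\label{sec:model}

We first describe the points of $F_k$ with values in an Artin ring $A$. A point $(\alpha,\beta)\in C_k(A)$ makes $N=A^k$ into an $R_A$-module, with $x$ and $y$ acting by $\alpha$ and $\beta$. Each $N_j=Ae_1+\dots+Ae_j$ is a submodule. The points of $F_k(A)$ over $(\alpha,\beta)$ are exactly the pairs
\[
(I,\varphi),\qquad I\in H(A),\qquad \varphi:I\to N\ \text{ an $R_A$-linear surjection.}
\]
Indeed, a chain with an adapted basis gives $I=I_0$ and $\varphi:I_0\to I_0/I_k=N$. Conversely, a pair gives the ideals $I_j=\varphi^{-1}(N_{k-j})$ and a basis of $I_0/I_k$. Here $R_A/I_j$ is free of rank $n+j$, being an extension of $R_A/I$ by $N/N_{k-j}$.

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
We check the infinitesimal lifting criterion \cite[17.14.2]{EGA}. Let $A'\to A$ be a surjection of Artin rings with kernel $\mathfrak a$. Suppose we are given a point of $C_k(A')$, with module $N'$, and a pair $(I,\varphi)$ over its reduction $N=N'/\mathfrak aN'$. We must lift $(I,\varphi)$ to an ideal $I'\in H(A')$ and a surjection $\varphi':I'\to N'$.

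Choose a matrix $M$ presenting $I$, and put
\[
g=\varphi\circ\delta(M):R_A^{r+1}\longrightarrow N .
\]
Then $g$ is surjective and $gM=0$. Lift $g$ to an $R_{A'}$-linear map $g':R_{A'}^{r+1}\to N'$. By Nakayama's lemma $g'$ is surjective, and so
\[
g'(\mathfrak aR_{A'}^{r+1})=\mathfrak aN'.
\]
If $m\in R_{A'}^{r+1}$ lifts a column of $M$, then $g'(m)\in\mathfrak aN'$. We may therefore change $m$ by an element of $\mathfrak aR_{A'}^{r+1}$ so that $g'(m)=0$. Doing this for each column gives a lift $M'$ of $M$ with $g'M'=0$.

By Proposition \ref{prop:HB}, the matrix $M'$ presents an ideal $I'\in H(A')$ lifting $I$. The map $g'$ factors through a surjection $\varphi':I'\cong\coker M'\to N'$. It lifts $\varphi$ because $g'$ lifts $g$ and $\delta(M')$ lifts $\delta(M)$.
\end{proof}

\section{Singularities and Irreducibility of $S^{[n,n+1,n+2]}$}\label{sec:sing}

The local geometry can now be read off from matrices of size one and two.

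\begin{thm}\label{thm:singularities}
The scheme $S^{[n,n+1]}$ is smooth. The scheme $S^{[n,n+1,n+2]}$ is normal, lci and terminal. In particular, its singularities are klt and rational.
\end{thm}

\begin{proof}
Consider the morphisms
\[
(\Aff^2)^{[n,\dots,n+k]}\longleftarrow F_k\xrightarrow{\ \mu\ }C_k .
\]
The left one is smooth and surjective, since it is a principal bundle for the group of invertible upper triangular matrices. The right one is smooth by Theorem \ref{thm:smooth}. By Lemma \ref{lem:plane} and Section \ref{subsec:sing}, it is enough to prove the assertions for $C_1$ and $C_2$.

Clearly $C_1=\Aff^2$. The matrices
\[
\alpha=\begin{pmatrix}s+u&a\\0&s\end{pmatrix},\qquad
\beta=\begin{pmatrix}t+v&b\\0&t\end{pmatrix}
\qquad\text{satisfy}\qquad
\alpha\beta-\beta\alpha=\begin{pmatrix}0&ub-va\\0&0\end{pmatrix}.
\]
Hence $C_2=\Aff^2\times Q$ as a scheme, where $Q=\{ub=va\}\subset\Aff^4$ is the cone over a smooth quadric surface. It is a threefold hypersurface with an isolated singularity, so it is lci and normal. The blowup $\rho:\widetilde Q\to Q$ of the vertex is a resolution with one exceptional divisor $E$. The vertex has codimension $4$ in $\Aff^4$ and multiplicity $2$ on $Q$, so adjunction gives
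\[
K_{\widetilde Q}=\rho^*K_Q+(3-2)E .
\]
Thus $Q$ is terminal, and so is $C_2$.
\end{proof}

\begin{cor}\label{cor:irreducible}
The schemes $S^{[n,n+1]}$ and $S^{[n,n+1,n+2]}$ are irreducible, of dimensions $2n+2$ and $2n+4$, and the maps $\pi_1$ and $\pi_2$ are birational.
\end{cor}

\begin{proof}
Both schemes are normal by Theorem \ref{thm:singularities} and connected by Lemma \ref{lem:fibers}, hence irreducible. For $k=1,2$, the map $\pi_k$ is an isomorphism over a nonempty open subset of $X_{k-1}\times S$. So it is birational, and $\dim X_k=\dim X_{k-1}+2$.
\end{proof}

\section{The Picard Group}\label{sec:picard}

We show that each of $\pi_1$ and $\pi_2$ adds one copy of $\ZZ$ to the Picard group. This depends only on the connectedness of $Z_0$ and $Z_1$, so we need not identify the exceptional divisors. The use of the exponential sequence below is standard in birational geometry; compare \cite[Section 12.1]{KM92}.

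\begin{lemma}\label{lem:picard}
Let $\pi:X\to Y$ be a birational morphism of projective varieties, where $Y$ is smooth and $X$ has rational singularities. Let $L\in\Pic(X)$, and let $Z\subset Y$ be closed, connected and nonempty. Suppose that the fibers over $Y\setminus Z$ are points, and that the fibers over $Z$ are projective spaces of positive dimension on which $L$ restricts to $\OO(1)$. Then $\Pic(X)\cong\Pic(Y)\oplus\ZZ$, with the second summand generated by $L$.
\end{lemma}

\begin{proof}
Any resolution $\rho:\widetilde X\to X$ also gives a resolution $\pi\rho$ of $Y$. Hence $R\pi_*\OO_X=R(\pi\rho)_*\OO_{\widetilde X}=\OO_Y$. By GAGA, we may pass to the classical topology without changing this equality or the Picard groups.

We have $\pi_*\OO_X^*=\OO_Y^*$. Since $R^1\pi_*\OO_X=0$, the exponential sequence embeds $R^1\pi_*\OO_X^*$ in $R^2\pi_*\ZZ$. The Leray spectral sequence for $\OO_X^*$ therefore gives an exact sequence
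\[
0\longrightarrow\Pic(Y)\xrightarrow{\ \pi^*\ }\Pic(X)\xrightarrow{\ c_1\ }H^0(Y,R^2\pi_*\ZZ).
\]
By proper base change, the stalk of $R^2\pi_*\ZZ$ at $y$ is $H^2(\pi^{-1}(y),\ZZ)$. It is zero for $y\notin Z$, and it is freely generated by $c_1(L)$ for $y\in Z$. So the section $c_1(L)$ identifies $R^2\pi_*\ZZ$ with the constant sheaf $\ZZ$ on $Z$. As $Z$ is connected, the last group in the sequence is freely generated by $c_1(L)$, and the lemma follows.
\end{proof}

\begin{thm}\label{thm:picard}
There is an isomorphism
\[
\Pic(S^{[n,n+1,n+2]})\cong\Pic(S^{[n]}\times S\times S)\oplus\ZZ^2 .
\]
If $h^1(S,\OO_S)=0$, this group is $\Pic(S)^3\oplus\ZZ^3$ for $n\geq2$ and $\Pic(S)^3\oplus\ZZ^2$ for $n=1$.
\end{thm}

\begin{proof}
Apply Lemma \ref{lem:picard} to the two maps
\[
X_2\xrightarrow{\ \pi_2\ }X_1\times S\xrightarrow{\ \pi_1\times\mathrm{id}\ }X_0\times S\times S .
\]
For the first, use $Z_1$ and $L_2$. For the second, use $Z_0\times S$ and the pullback of $L_1$. The hypotheses hold by Lemma \ref{lem:fibers}, Theorem \ref{thm:singularities} and Corollary \ref{cor:irreducible}, and we obtain the isomorphism.

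If $h^1(S,\OO_S)=0$, then $\Pic(T\times S)\cong\Pic(T)\oplus\Pic(S)$ for every variety $T$ \cite[Exercise III.12.6]{HarAG}. So the group is $\Pic(S^{[n]})\oplus\Pic(S)^2\oplus\ZZ^2$. We conclude by \eqref{eq:fogarty} when $n\geq2$, and by $S^{[1]}=S$ when $n=1$.
\end{proof}

\end{document}
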